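\documentclass[runningheads]{llncs}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BPPT}{\textsc{BPPT}}
\newcommand{\UC}{\mathit{UC}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\OPTLP}{\mathrm{OPT}_{\mathrm{LP}}}

\begin{document}

\title{Path-constrained Packing on Trees\\ by Greedy Coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Path-constrained Packing on Trees by Greedy Coloring}
\authorrunning{}
\institute{}
\maketitle

\begin{abstract}
In \emph{Budgeted Path-constrained Packing on Trees (\BPPT)}, one selects a
maximum weight set of edges of a tree, subject to a budget on each of several
given paths. Fiorini, Luqu\'e, Pabst and Peis gave a
$(2+\UC/2)$-approximation relative to the standard LP relaxation, where $\UC$
is the largest number of paths of budget one through an edge. Their proof
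applies fractional local ratio to an auxiliary instance. We give a simpler
proof: double the LP solution, round it to integer multiplicities, and color
the resulting copies of the edges greedily with $\UC+4$ colors. Every color
class is feasible, and the heaviest one attains the bound. Small changes to
this argument recover their other two LP-relative guarantees. We also shorten
the proof that the factor $2+\UC/2$ equals the integrality gap.
\end{abstract}

\section{Introduction}

A packing integer program with a binary constraint matrix $A$ has the form
$\max\{w^\intercal x : Ax\le b,\ x\in\{0,1\}^n\}$. How well it is approximated
by its linear relaxation depends on the structure of $A$. Fiorini, Luqu\'e,
Pabst and Peis~\cite{FLPP26} recently studied the case where the rows of $A$
are incidence vectors of paths in a tree. These matrices are the supports of
transposed network matrices, and they lead to the following problem. We
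identify a path with its edge set, and write $x(S):=\sum_{e\in S}x_e$.
\medskip

\noindent\textsc{Budgeted Path-constrained Packing on Trees (\BPPT)}
\begin{description}
\item[Input:] A tree $T=(V,E)$ with weights $w\in\Z_{\ge0}^E$, and paths
$P_1,\dots,P_m$ in $T$, called \emph{commodities}, with \emph{budgets}
$b_1,\dots,b_m\in\Z_{\ge1}$.
\item[Goal:] Maximize $w(F)$ over the \emph{feasible} sets $F\subseteq E$,
those that have at most $b_i$ edges on each $P_i$.
\end{description}

Let $\OPT$ be the optimum value. The \emph{standard LP relaxation} is
\begin{equation}\label{eq:LP}
\OPTLP:=\max\{w^\intercal x : x(P_i)\le b_i \text{ for all } i,\
x\in[0,1]^E\},
\end{equation}
and its \emph{integrality gap} on a class of instances is the supremum of
$\OPTLP/\OPT$. A \emph{unit commodity} is one with budget $1$. The
\emph{congestion} $C$ is the largest number of commodities through an edge,
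and the \emph{unit congestion} $\UC$ is the largest number of unit commodities
through an edge. The smallest budget is denoted by $\beta$.

Fix a root $r$. The \emph{ancestors} of an edge are the edges between it and
$r$. Their number is its \emph{depth}, and the nearest one is its
\emph{parent}. A path is \emph{vertical} if it is part of a path starting
at~$r$. The \emph{apex} of a path is its vertex closest to $r$. It divides the
path into two vertical \emph{sides}, which may be empty.

\subsection{Related Work}

\noindent\textbf{Fractional local ratio.}
The main theorem of~\cite{FLPP26} is a $(2+\UC/2)$-approximation relative
to~\eqref{eq:LP}. Its proof, the only earlier one we know of, has three parts.
First, each commodity with $b_i\ge2$ is cut into at most $b_i$ unit
commodities of LP mass at most~$2$. Second, a case analysis around a lowest
``heavy'' vertex produces an edge whose neighborhood has small LP mass. Third,
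the fractional local ratio technique of Bar-Yehuda
\emph{et al.}~\cite{BHNSS06} repeatedly selects such an edge, lowers weights
and contracts edges, and then builds a solution in reverse order. The same
paper obtains the factor $1+C/2$ from a more elaborate auxiliary instance, and
the factor $\beta/(\beta-1)$ from total unimodularity.
\medskip

\noindent\textbf{Rounding by coloring.}
Hochbaum~\cite{Hoc83} combined a half-integral LP solution with a coloring to
approximate maximum weight independent set, which is \BPPT{} on a star with
unit budgets. For multicommodity flow in trees, whose matrix is the transpose
of ours, Cheriyan, Jord\'an and Ravi~\cite{CJR99} rounded half-integral
solutions, and Chekuri, Mydlarz and Shepherd~\cite{CMS07} colored integer
multiples of LP solutions. Closest in outline to our proof is the work of
Harb~\cite{Har26} on that problem. It scales the LP solution by a constant,
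rounds with a small additive violation using a theorem of K\"onemann, Parekh
and Pritchard~\cite{KPP14}, and colors the result. We use the same three
steps, with a different rounding and a different coloring.
\medskip

\noindent\textbf{Rounding distances in a tree.}
Rounding down all distances from the root changes the length of every path by
less than~$2$, see Haverkort, K\"ubel and Langetepe~\cite{HKL19}. Adding a
uniform shift to preserve the weight on average is a standard device.
Lemma~\ref{lem:round} combines the two, and we claim no novelty for it. Its
conclusion is also a scaled form of~\cite[Corollary~1]{FLPP26}, which is
proved there by total unimodularity and is not used for the main theorem.

\subsection{Our Results}

Our main contribution is a simpler proof of the $(2+\UC/2)$-approximation
(Theorem~\ref{thm:main}). We read the factor as $(\UC+4)/2$: a multiset of
edges with twice the LP weight splits into $\UC+4$ feasible sets. The point is
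that a doubled and rounded LP solution leaves at most \emph{three} edges on a
unit commodity. If we color from the root downwards, such a commodity forbids
only one color beyond those of the nearest ancestors. All other commodities
are handled at once, by giving distinct colors to any four consecutive edges
of a vertical path.

These two facts are the discrete counterparts of the neighborhood bound and of
the pieces of mass~$2$ in~\cite{FLPP26}. However, we do not cut commodities
into pieces, search for a light neighborhood, or use local ratio. The only
outside result we need is that linear programs can be solved in polynomial
time.

Changing the coloring rule gives the factor $1+C/2$ (Theorem~\ref{thm:C}).
Changing the scale gives a common generalization of the factors $2+\UC/2$ and
$\beta/(\beta-1)$ (Theorem~\ref{thm:gamma}). For the matching lower bounds
(Theorems~\ref{thm:gap} and~\ref{thm:gapbeta}) we keep the instances
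of~\cite{FLPP26}, and replace their two inductions by one counting argument.

\section{A $\left(2+\frac{\UC}{2}\right)$-approximation Algorithm}
\label{sec:main}

This section reproves the main theorem of Fiorini \emph{et al.} and its
tightness.

\begin{theorem}[\cite{FLPP26}]\label{thm:main}
For every \BPPT{} instance, a feasible set of weight at least
$\OPTLP/(2+\UC/2)$ can be found in deterministic polynomial time.
\end{theorem}

\begin{theorem}[\cite{FLPP26}]\label{thm:gap}
For every integer $\UC\ge0$, the relaxation~\eqref{eq:LP} has integrality gap
exactly $2+\UC/2$ on the instances of unit congestion $\UC$.
\end{theorem}

\subsection{Description of the Algorithm}\label{sec:algorithm}

Compute an optimal solution $x$ of~\eqref{eq:LP}, and let $d(v)$ be the sum of
$x$ over the path from $r$ to the vertex $v$.

\begin{enumerate}
\item \emph{Round.} For $\theta\in[0,1)$ and an edge $e=uv$ with lower end
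$v$, put
\[
z^\theta_e:=\lfloor 2d(v)+\theta\rfloor-\lfloor 2d(u)+\theta\rfloor .
\]
Among the vectors $z^\theta$, let $z$ be one that maximizes
$w^\intercal z^\theta$.

\item \emph{Copy.} Replace each edge $e$ by a path of $z_e$ \emph{copies},
each of weight $w_e$. If $z_e=0$, this means contracting $e$. In the resulting
rooted tree $T'$, the copies of the edges of $P_i$ form a path $P_i'$ with
$z(P_i)$ edges. It keeps the budget $b_i$.

\item \emph{Color.} Go through the edges of $T'$ in order of nondecreasing
depth. Give each edge the smallest color in $\{1,2,\dots\}$ that appears
neither on its (up to) three nearest ancestors nor on a unit commodity
containing it.
\end{enumerate}
Return the set $F$ of edges of $T$ that have a copy in the heaviest color
class.

\subsection{Analysis}

\begin{lemma}\label{lem:round}
The vector $z$ can be computed in polynomial time. It satisfies
$z\in\{0,1,2\}^E$, $w^\intercal z\ge 2w^\intercal x$, and $z(P_i)\le 2b_i+1$
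for all $i$.
\end{lemma}

\begin{proof}
Clearly $z$ is integral and nonnegative. On a vertical path $Q$ the sum $z(Q)$
telescopes, so $z(Q)<2x(Q)+1$. For a single edge this gives $z_e<3$, and for
the two sides of $P_i$ together it gives $z(P_i)<2b_i+2$.

Since $\int_0^1\lfloor a+\theta\rfloor\,\mathrm{d}\theta=a$ for every real
$a$, the average of $w^\intercal z^\theta$ is $2w^\intercal x$, and the
maximum is at least as large. To find it, try
$\theta=\lceil 2d(v)\rceil-2d(v)$ for each $v\in V$. These values include $0$
and every point at which one of the floors jumps. \qed
\end{proof}

\begin{lemma}\label{lem:color}
The algorithm uses at most $\UC+4$ colors, and each color appears at most
$b_i$ times on $P_i'$.
\end{lemma}

\begin{proof}
Let $e$ be about to be colored, and consider a unit commodity containing~$e$.
It has at most three edges by Lemma~\ref{lem:round}. Say that $e$ is the
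$t$-th edge of its side, counted from the apex. The colored edges on this side
are the $t-1\le2$ nearest ancestors of $e$. The other side has at most $3-t$
edges, and only its first $t$ edges can be colored already, because the others
are deeper than $e$. As $\min\{t,3-t\}\le1$, the commodity forbids at most one
color beyond those of the three nearest ancestors. So at most $3+\UC$ colors
are forbidden for $e$.

No color repeats on a unit commodity, by the coloring rule. Now let $b_i\ge2$,
and let the sides of $P_i'$ have $p$ and $q$ edges. No color repeats within
four consecutive edges of a side. Hence the number of edges of any one color
on $P_i'$ is at most
\[
\left\lceil\frac p4\right\rceil+\left\lceil\frac q4\right\rceil
\le\frac{p+q+6}{4}\le\frac{2b_i+7}{4}<b_i+1,
\]
as required. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
The algorithm runs in polynomial time by Lemma~\ref{lem:round}, since $T'$ has
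at most $2|E|$ edges. The set $F$ is feasible by Lemma~\ref{lem:color}. If an
edge has two copies, then one is the parent of the other, so their colors
differ. Thus $F$ weighs as much as the heaviest color class, and
\[
w(F)\ge\frac{w^\intercal z}{\UC+4}\ge\frac{2\,\OPTLP}{\UC+4}
=\frac{\OPTLP}{2+\UC/2}
\]
by the two lemmas. \qed
\end{proof}

The proof of the main theorem is now complete. The rest of the paper treats
its companion results.
\medskip

\noindent\textbf{Parameter $C$.}
When every commodity counts towards the parameter, it is enough to avoid the
color of a single ancestor.

\begin{theorem}[\cite{FLPP26}]\label{thm:C}
For every \BPPT{} instance, a feasible set of weight at least
$\OPTLP/(1+C/2)$ can be found in deterministic polynomial time.
\end{theorem}

\begin{proof}
Call a color \emph{full} on $P_i'$ if it already appears there $b_i$ times. In
Step~3, give each edge $e$ the smallest color that differs from the color of
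its parent and is full on no commodity containing $e$. The color classes
respect all budgets, and two copies of an edge get different colors. As above,
it suffices to show that at most $C+2$ colors are used.

Suppose that two colors are full on a commodity $P_i'$ containing $e$. Since
$|P_i'|\le2b_i+1$, they cover all of $P_i'\setminus\{e\}$. Then $P_i'$ has at
least three edges and $e$ is a deepest one, so $e$ is not incident to the
apex. The parent of $e$ therefore lies on $P_i'$ and has one of the two
colors. Hence each commodity forbids at most one color beyond that of the
parent, and at most $C+1$ colors are forbidden for $e$. \qed
\end{proof}

\subsection{Integrality Gap}

Theorem~\ref{thm:gap} follows from Theorem~\ref{thm:main} and the case
$\gamma=2$ of the next lemma. Larger values of $\gamma$ are used in
Section~\ref{sec:gamma}. For $\gamma=2$ and for $\UC=0$, the instances below
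are those of~\cite{FLPP26} with rescaled weights.

\begin{lemma}\label{lem:gap}
Let $\gamma\ge2$ and $\UC\ge0$ be integers. On the instances of unit
congestion $\UC$ with all budgets in $\{1,\gamma\}$, the integrality gap is at
least $(\gamma+\UC/2)/(\gamma-1)$.
\end{lemma}

\noindent\textbf{Construction of the instance.}
Let $n,h\ge2$, and start with a complete $n$-ary tree with $h$ levels of
edges. We call these edges \emph{upper}, and two of them \emph{siblings} if
they have the same upper end. Each of the $n^j$ edges on level
$j\in\{1,\dots,h\}$ has weight $n^{-j}$. Below each of the $n^h$ leaves hang
a \emph{broom}: a path of $\gamma-2$ edges with $\UC+1$ \emph{pendant} edges
attached to its lower end. Every broom edge has weight $n^{-h}$.

Any two pendant edges of the same broom form a unit commodity, so the unit
congestion is $\UC$. For any two distinct siblings $e,f$ and any vertical path
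$Q$ that starts with $e$ and ends with a pendant edge, $Q\cup\{f\}$ is a
commodity of budget $\gamma$.

\begin{proof}[of Lemma~\ref{lem:gap}]
Let $x$ be $\frac34 2^{j-h}$ on the upper edges of level $j$, $\frac12$ on the
pendant edges, and $1$ on the other broom edges. A unit commodity has mass
$1$. A commodity whose siblings are on level $j$ has mass
\[
\frac34\Big(2^{j-h}+\sum_{\ell=j}^h2^{\ell-h}\Big)+(\gamma-2)+\frac12=\gamma .
\]
So $x$ is feasible, and summing level by level gives
\[
\OPTLP\ge\frac32(1-2^{-h})+(\gamma-2)+\frac{\UC+1}{2}
=\gamma+\frac{\UC}{2}-\frac32\,2^{-h}.
\]

Now let $F$ be a feasible set. Obtain $F'$ from $F$ by deleting every upper
edge that has no sibling in $F$. At most $n^{j-1}$ edges are deleted on level
$j$, so $w(F)\le w(F')+h/n$.

Every root-to-leaf path has at most $\gamma-1$ edges in $F'$. If it has no
upper edge in $F'$, this holds because it has only $\gamma-1$ broom edges.
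Otherwise, its highest edge in $F'$ has a sibling $f\in F$, and all its edges
in $F'$ lie together with $f$ on a commodity of budget $\gamma$.

Each broom has at most one pendant edge in $F$. For each broom choose one
root-to-leaf path ending in it, through that edge if it exists. Every
$e\in F'$ lies on exactly $n^hw_e$ of these $n^h$ paths, so
$w(F')\le\gamma-1$. Hence $\OPT\le\gamma-1+h/n$. Take $n=h^2$ and let
$h\to\infty$. \qed
\end{proof}

\section{A $\left(\frac{\gamma}{\gamma-1}+\frac{\UC}{2}\right)$-approximation
Algorithm}\label{sec:gamma}

If all budgets other than $1$ are large, a finer scale improves the guarantee.

\begin{theorem}\label{thm:gamma}
Given a \BPPT{} instance and an integer $\gamma\ge2$ such that each budget is
$1$ or at least $\gamma$, a feasible set of weight at least
$\OPTLP/\big(\frac{\gamma}{\gamma-1}+\frac{\UC}{2}\big)$ can be found in
deterministic polynomial time.
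\end{theorem}

For $\gamma=2$ this is Theorem~\ref{thm:main}. If $\beta\ge2$, then $\UC=0$,
and $\gamma=\beta$ gives the $\beta/(\beta-1)$-approximation of~\cite{FLPP26}.
Together with Lemma~\ref{lem:gap} for $\UC=0$, this also yields the
corresponding tightness result.

\begin{theorem}[\cite{FLPP26}]\label{thm:gapbeta}
For every integer $\beta\ge2$, the relaxation~\eqref{eq:LP} has integrality
gap exactly $\beta/(\beta-1)$ on the instances of minimum budget $\beta$.
\end{theorem}

\paragraph{Description of the algorithm.}
If $\gamma\ge|E|$, only the unit commodities constrain the problem or its
relaxation. Delete the others and apply Theorem~\ref{thm:C} with $C=\UC$,
which gives a better factor than claimed. Otherwise put $k:=\gamma-1<|E|$. Run
the algorithm of Section~\ref{sec:algorithm} with $2k\,d(\cdot)$ in place of
$2d(\cdot)$ in Step~1, and with $2\gamma-1$ ancestors in place of three in
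Step~3.

\begin{proof}[of Theorem~\ref{thm:gamma}]
With the factor $2k$ in place of $2$, the proof of Lemma~\ref{lem:round} gives
$0\le z_e\le2k$, $w^\intercal z\ge2k\,\OPTLP$ and $|P_i'|\le2kb_i+1$. In
particular, $T'$ has polynomial size, and the copies of an edge get distinct
colors.

We count as in Lemma~\ref{lem:color}. A unit commodity forbids at most
$\min\{t,2k+1-t\}\le k$ colors beyond those of the $2\gamma-1$ nearest
ancestors, so at most $2\gamma+k\,\UC$ colors are used. No color repeats on a
unit commodity. If $b_i\ge\gamma$ and the sides of $P_i'$ have $p$ and $q$
edges, the number of edges of any one color on $P_i'$ is at most
\[
\left\lceil\frac{p}{2\gamma}\right\rceil
+\left\lceil\frac{q}{2\gamma}\right\rceil
\le\frac{(2kb_i+1)+(4\gamma-2)}{2\gamma}
<b_i-\frac{b_i}{\gamma}+2\le b_i+1 .
\]
Thus $F$ is feasible, and $w(F)\ge2k\,\OPTLP/(2\gamma+k\,\UC)$, which is the
claimed bound. \qed
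\end{proof}

\section*{AI Acknowledgment}
This paper, including its proofs, was written by the AI model Claude.

\begin{thebibliography}{8}

\bibitem{BHNSS06}
Bar-Yehuda, R., Halld\'orsson, M.M., Naor, J., Shachnai, H., Shapira, I.:
Scheduling split intervals. SIAM J. Comput. \textbf{36}(1), 1--15 (2006)

\bibitem{CMS07}
Chekuri, C., Mydlarz, M., Shepherd, F.B.:
Multicommodity demand flow in a tree and packing integer programs.
ACM Trans. Algorithms \textbf{3}(3), article 27 (2007)

\bibitem{CJR99}
Cheriyan, J., Jord\'an, T., Ravi, R.:
On 2-coverings and 2-packings of laminar families.
In: ESA 1999. LNCS, vol.~1643, pp.~510--520. Springer (1999)

\bibitem{FLPP26}
Fiorini, S., Luqu\'e, R., Pabst, P., Peis, B.:
Path-constrained packing on trees. arXiv:2611.21120 (2026)

\bibitem{Har26}
Harb, E.:
Improved integrality gap for multicommodity flow on trees.
arXiv:2609.07949 (2026)

\bibitem{HKL19}
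Haverkort, H., K\"ubel, D., Langetepe, E.:
Shortest-path-preserving rounding. arXiv:1905.08621 (2019)

\bibitem{Hoc83}
Hochbaum, D.S.:
Efficient bounds for the stable set, vertex cover and set packing problems.
Discrete Appl. Math. \textbf{6}(3), 243--254 (1983)

\bibitem{KPP14}
K\"onemann, J., Parekh, O., Pritchard, D.:
Multicommodity flow in trees: packing via covering and iterated relaxation.
Algorithmica \textbf{68}(3), 776--804 (2014)

\end{thebibliography}

\end{document}
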